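\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\rot}{Rot}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\HS}{\Homeo_+(S^1)}
\newcommand{\HI}{\Homeo_+(I)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tG}{\widetilde{G}}

\title{\textsc{A Short Proof of the Structure Theorem for\\ Groups of Homeomorphisms of the Circle}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bleak, Kassabov and Matucci showed that a group of orientation-preserving
homeomorphisms of the circle without non-abelian free subgroups is abelian or
lies in a wreath product which itself acts on the circle. We give a short proof
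of their theorem, assuming only the Ping-pong Lemma and the first properties of
the rotation number. The main point is that ping-pong with two elements already
produces a group of lifts whose orbits on the line are bounded. Margulis' Theorem
on invariant measures follows in a few more lines.
\end{abstract}

\section{Introduction}

This paper concerns groups $G$ of orientation-preserving homeomorphisms of the
circle $S^1$ which contain no non-abelian free subgroup. Our aim is to give a
short and complete proof of the structure theorem for these groups due to Bleak,
Kassabov and Matucci~\cite{BKM}, stated below as Theorem~\ref{thm:structure}.

The theorem rests on two dynamical facts: those elements of $G$ which fix some
point all fix a common point, and the rotation number is additive on $G$. Two
routes to these facts are available in the literature.

The first passes through Margulis' Theorem~\cite{Margulis}, which provides a
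$G$-invariant probability measure. Both facts can be read off from such a measure
(see Beklaryan~\cite{Bek96,Bek04}). The proofs of Margulis, Ghys~\cite{Ghys01},
Malyutin~\cite{Malyutin} and Glasner~\cite{Glasner} reduce to a minimal action,
show that this action is equicontinuous or contracts some arc, and in the second
case analyze the contraction until ping-pong can be played. Glasner's short version
does this with the enveloping semigroup.

The second route is that of Solodov~\cite{Solodov} and of~\cite{BKM}, where a gap
in Solodov's argument is pointed out and repaired. By ping-pong, any \emph{two}
elements of $G$ with fixed points have a common fixed point. In~\cite{BKM} this is
extended to any finite number of elements by an induction, which depends on a long
case analysis of overlapping supports \cite[Lemmas 3.7--3.9]{BKM}. Additivity is
then obtained by treating rational and irrational rotation numbers separately,
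and the wreath product is identified by a computation in group cohomology.

We start along the second route, and observe that the case of two elements is all
that is needed. It implies that the lifts to $\R$ which have a fixed point form a
group. Each of these lifts moves every point by less than~$1$, so the orbits of
this group are bounded, and the supremum of an orbit is a common fixed point.
Additivity then follows from one inequality, and the action of the wreath product
is given by one formula. No minimal sets, invariant measures, induction on
generators or cohomology enter the proof.

The theorems below are known, and the individual tools are classical. Taking the
supremum of a bounded orbit is how Ghys obtains a fixed point from the vanishing
of the bounded Euler class~\cite{Ghys87,Ghys01}. The inequality used for additivity
comes from the standard proof of H\"older's theorem on Archimedean
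groups~\cite{Holder} (see~\cite{Navas}). That step is also close to Beklaryan's
theorem~\cite{Bek93} that a subgroup of $\Homeo_+(\R)$, modulo the subgroup
generated by its elements with fixed points, embeds in $\R$. The fundamental domain
and the group $H_0$ are essentially those of~\cite{BKM}, and our embedding is a
form of the Kaloujnine--Krasner embedding~\cite{KK}. Our contribution is the
shortcut from two elements to a common fixed point, which we have not found in
earlier treatments, and the proof that results from it.

\subsection*{Statement and discussion of the main results}

\subsection{The main structure theorem}

We write $\HS$ and $\HI$ for the groups of orientation-preserving homeomorphisms
of the circle and of $I=[0,1]$, and $\rot\colon\HS\to\R/\Z$ for the rotation
number. For $G\le\HS$ we put
\[
G_0=\{g\in G\mid \rot(g)=0\}=\{g\in G\mid g \text{ has a fixed point}\}.
\]
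The unrestricted and restricted standard wreath products are written
$C\wr T=(\prod_T C)\rtimes T$ and $C\wr_r T=(\bigoplus_T C)\rtimes T$. We regard
$C$ as the factor indexed by the identity of $T$.

\begin{thm}[Bleak, Kassabov and Matucci, {\cite[Theorem 1.1]{BKM}}]
\label{thm:structure}
Suppose that $G\le\HS$ contains no non-abelian free subgroup. Then $G$ is abelian,
or $G$ embeds in $H_0\wr Q$ for subgroups $H_0,Q\le\HS$ satisfying the following
conditions.
\begin{enumerate}
\item
\begin{enumerate}
\item Every element of $H_0$ has rotation number zero.
\item $H_0$ embeds in $\prod_{\mathfrak N}\HI$ for a finite or countable set
$\mathfrak N$.
\item $H_0$ contains no non-abelian free subgroup.
\end{enumerate}
\item $Q$ is isomorphic to $G/G_0$, and to a finite or countable subgroup of
$\R/\Z$.
\item The inclusions of $H_0$ and $Q$ extend to an injective homomorphism
$H_0\wr Q\to\HS$. It carries $H_0\wr_r Q$ onto $\langle H_0,Q\rangle$, and its
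image contains $G$.
\end{enumerate}
\end{thm}

\subsection{A useful lemma}

The following lemma records the two dynamical facts mentioned above. They appear
in~\cite{BKM} as Corollary~3.10 and Lemma~1.8, the latter credited there to
Beklaryan and Margulis.

\begin{lem}
\label{lem:main}
Suppose that $G\le\HS$ contains no non-abelian free subgroup. Then
\begin{enumerate}
\item some point of $S^1$ is fixed by every element of $G_0$, and
\item $\rot\colon G\to\R/\Z$ is a homomorphism, with kernel $G_0$.
\end{enumerate}
\end{lem}

\subsection{A further application}

The same argument yields Margulis' Theorem. We do not use it in proving
Theorem~\ref{thm:structure}.

\begin{thm}[Margulis, \cite{Margulis}]
\label{thm:margulis}
Every subgroup of $\HS$ contains a non-abelian free subgroup or preserves a Borel
probability measure on $S^1$.
\end{thm}

\subsection*{Organization}

Section~\ref{sec:background} fixes notation and states the classical facts we
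assume. Lemma~\ref{lem:main} is proved in Section~\ref{sec:rot},
Theorem~\ref{thm:margulis} in Section~\ref{sec:margulis}, and
Theorem~\ref{thm:structure} in Section~\ref{sec:structure}. A reader interested
only in the structure theorem may skip Section~\ref{sec:margulis}.

\section{Background and Tools}
\label{sec:background}

We take $S^1=\R/\Z$ and compose maps from right to left. The set of points fixed
by a map $f$, or by all elements of a group $H$, is denoted $\Fix(f)$ or $\Fix(H)$.

A \emph{lift} of $g\in\HS$ is an increasing homeomorphism $f$ of $\R$, with
$f(x+1)=f(x)+1$, which induces $g$. For $G\le\HS$, all the lifts of all the
elements of $G$ form a group $\tG$. Every lift satisfies
\begin{equation}
\label{eq:osc}
\bigl|\,(f(y)-y)-(f(x)-x)\,\bigr|<1\qquad\text{for all }x,y\in\R.
\end{equation}
Indeed, by periodicity we may assume that $x\le y<x+1$, and then $y-x$ and
$f(y)-f(x)$ both lie in $[0,1)$.

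We quote two textbook results; see~\cite{Ghys01,Navas}.

\begin{thm}[Poincar\'e]
\label{thm:poincare}
If $f$ is a lift of $g\in\HS$, then $\tau(f)=\lim_{n\to\infty}f^n(x)/n$ exists and
is independent of $x$. Its class modulo $\Z$ depends only on $g$, and is by
definition $\rot(g)$. Moreover, $\rot(g)=0$ if and only if $g$ has a fixed point.
\end{thm}

\begin{thm}[Ping-pong Lemma]
\label{thm:pingpong}
Let $a,b$ be permutations of a set with disjoint non-empty subsets $U,V$. If
$a^n(V)\subseteq U$ and $b^n(U)\subseteq V$ for every integer $n\ne0$, then $a,b$
is a basis of a free group.
\end{thm}

The \emph{gaps} of a non-empty closed set $F\subseteq S^1$ are the components of
$S^1\setminus F$. They are open arcs, at most countable in number. An element
$g\in\HS$ with $g(F)=F$ permutes the gaps, and it maps a gap to itself exactly
when it fixes the initial endpoint of that gap.

\begin{rem}
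\label{rem:glue}
Let $g(F)=F$. On each gap $J$, replace $g$ by an arbitrary orientation-preserving
homeomorphism $J\to g(J)$. The result is still a bijection of $S^1$ which
preserves the cyclic order, so it belongs to $\HS$.
\end{rem}

\section{The Rotation Number Map is Additive}
\label{sec:rot}

In this section we prove Lemma~\ref{lem:main}. The first step is well known
(compare \cite[Lemma 3.2]{BKM}), and it is the only place where a free group is
constructed.

\begin{lem}
\label{lem:pair}
If $f,g\in\HS$ have non-empty disjoint fixed point sets, then $f^m,g^m$ is a basis
of a free group for all large $m$.
\end{lem}

\begin{proof}
Choose disjoint open sets $U\supseteq\Fix(f)$ and $V\supseteq\Fix(g)$. The compact
set $K=S^1\setminus U$ is covered by finitely many gaps of $\Fix(f)$, and meets
each in a compact set. The map $f$ preserves each gap and has no fixed point in
it, so it is conjugate there to a non-trivial translation of $\R$. Hence
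$f^n(K)\cap K=\emptyset$ when $|n|$ is large. Since $V\subseteq K$, this gives
$f^n(V)\subseteq U$. By symmetry $g^n(U)\subseteq V$ when $|n|$ is large, and
Theorem~\ref{thm:pingpong} applies.
\end{proof}

For the rest of the section, $G\le\HS$ contains no non-abelian free subgroup, and
\[
N=\{f\in\tG\mid \Fix(f)\ne\emptyset\}.
\]

\begin{lem}
\label{lem:fixed}
The set $N$ is a normal subgroup of $\tG$, and $\Fix(N)\ne\emptyset$.
\end{lem}

\begin{proof}
By~\eqref{eq:osc}, each element of $N$ moves every point by less than $1$.

Let $f,g\in N$. By Lemma~\ref{lem:pair}, the circle maps they induce have a common
fixed point. If $x\in\R$ lies over that point, then $f(x)-x$ and $g(x)-x$ are
integers of absolute value less than $1$, so both are zero. Thus $f^{-1}g\in N$.
Since $N$ contains the identity and is invariant under conjugation, it is a normal
subgroup.

The $N$-orbit of $0$ is contained in $(-1,1)$. Every element of $N$ is an
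increasing homeomorphism mapping this orbit onto itself, and therefore fixes its
supremum.
\end{proof}

\begin{lem}
\label{lem:additive}
For all $f,g\in\tG$ we have $\tau(fg)=\tau(f)+\tau(g)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:fixed}, the set $X=\Fix(N)$ is non-empty and $\tG$-invariant. If
$fg$ and $gf$ agree at some point of $\R$, then $(gf)^{-1}fg\in N$, so they agree
on $X$. Otherwise $fg-gf$ has constant sign on $\R$. In either case, one of the
inequalities $fg\le gf$ and $fg\ge gf$ holds throughout $X$.

Fix $x\in X$, and suppose that the first inequality holds. For $u,v\in\tG$ we have
$u\,fg\,v(x)\le u\,gf\,v(x)$, because $v(x)\in X$ and $u$ is increasing. By
repeatedly replacing a subword $fg$ with $gf$ we can pass from $f^ng^n$ to
$(fg)^n$, and from there to $g^nf^n$. Hence
\[
f^ng^n(x)\le(fg)^n(x)\le g^nf^n(x).
\]
If the second inequality holds, these bounds are reversed.

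By~\eqref{eq:osc}, applied to $f^n$ and to $g^n$, both outer terms lie within $1$
of $f^n(x)+g^n(x)-x$. So the middle term does too. Divide by $n$ and let
$n\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Each element of $G_0$ has a lift in $N$, so $G_0$ fixes the image of $\Fix(N)$ in
$S^1$. This proves (1). Reducing Lemma~\ref{lem:additive} modulo $\Z$ proves (2).
\end{proof}

\section{Application: Margulis' Theorem}
\label{sec:margulis}

Once $\tau$ is known to be additive, an invariant measure is given by a classical
formula for a semi-conjugacy (compare~\cite{Ghys87,Ghys01}).

\begin{proof}[Proof of Theorem~\ref{thm:margulis}]
Suppose that $G$ contains no non-abelian free subgroup. For $f\in\tG$, the number
$(f^n(x)-x)/n$ is an average of $n$ values of the function $y\mapsto f(y)-y$.
Hence $|f(x)-x-\tau(f)|\le1$ by~\eqref{eq:osc}, and
\[
\varphi(x)=\sup_{f\in\tG}\bigl(f(x)-\tau(f)\bigr)
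\]
is finite. As a supremum of continuous increasing functions, $\varphi$ is
non-decreasing and continuous from the left. By Lemma~\ref{lem:additive},
$\varphi(g(x))=\varphi(x)+\tau(g)$ for every $g\in\tG$; in particular
$\varphi(x+1)=\varphi(x)+1$. The Lebesgue--Stieltjes measure
$\nu([x,y))=\varphi(y)-\varphi(x)$ is therefore $\tG$-invariant and gives mass $1$
to $[0,1)$. It descends to a $G$-invariant probability measure on $S^1$.
\end{proof}

\section{The Structure Theorem}
\label{sec:structure}

We use coset representatives of $G_0$ to put coordinates on the complement of
$\Fix(G_0)$. The wreath product acts in these coordinates, and each element of $G$
is visibly one of the resulting maps.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Lemma~\ref{lem:main}, $P=\rot(G)$ is a subgroup of $\R/\Z$ isomorphic to
$G/G_0$. If $G_0$ is trivial, then $G$ is abelian. So assume that $G_0$ is
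non-trivial. The closed set $F=\Fix(G_0)$ is then a proper subset of $S^1$. It is
non-empty by Lemma~\ref{lem:main}, and it is $G$-invariant because $G_0$ is normal.

\medskip
\noindent\emph{The fundamental domain.}
An element of $G_0$ preserves every gap of $F$. Conversely, an element of $G$
which preserves a gap fixes an endpoint of it, and so lies in $G_0$. Thus $P$ acts
freely on the set of gaps. This set is non-empty and at most countable, so $P$ is
at most countable.

Choose one gap $J_i$ $(i\in\mathfrak N)$ from each orbit, and let $D=\bigcup_iJ_i$.
For each $p\in P$ choose $t_p\in G$ with $\rot(t_p)=p$, taking $t_0=\id$. Every
point of $S^1\setminus F$ can then be written uniquely as $t_p(x)$ with $p\in P$
and $x\in D$.

\medskip
\noindent\emph{The group $H_0$.}
For $g\in G_0$, let $\overline g$ agree with $g$ on $D$ and with the identity
elsewhere. By Remark~\ref{rem:glue}, $g\mapsto\overline g$ is a homomorphism
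$G_0\to\HS$. Let $H_0$ be its image. Since $H_0$ fixes $F$ pointwise, (1a) holds.
Restriction to $D$ embeds $H_0$ in
$\prod_i\Homeo_+(J_i)\cong\prod_{\mathfrak N}\HI$, which is (1b). If
$\overline f,\overline g$ were a basis of a free group, then $f,g$ would be one
too; this gives (1c).

\medskip
\noindent\emph{The action of the wreath product.}
Write the elements of $H_0\wr P$ as pairs $(a,\phi)$, where $a\in P$ and
$\phi\colon P\to H_0$ is any function, with multiplication
\begin{equation}
\label{eq:product}
(a,\phi)(b,\psi)=\bigl(a+b,\;p\mapsto\phi(b+p)\,\psi(p)\bigr).
\end{equation}
Define $\Theta(a,\phi)\colon S^1\to S^1$ to be $t_a$ on $F$, and on the
complement of $F$ to be
\begin{equation}
\label{eq:action}
t_p(x)\longmapsto t_{a+p}\bigl(\phi(p)(x)\bigr)\qquad(p\in P,\ x\in D).
\end{equation}
This maps the gap $t_p(J_i)$ by an orientation-preserving homeomorphism onto
$t_{a+p}(J_i)=t_a(t_p(J_i))$. Hence $\Theta(a,\phi)\in\HS$, by
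Remark~\ref{rem:glue} applied to $t_a$.

The map $\Theta$ is a homomorphism. On $F$ this holds because
$t_{a+b}^{-1}t_at_b\in G_0$. Off $F$, the composite $\Theta(a,\phi)\Theta(b,\psi)$
sends $t_p(x)$ to $t_{a+b+p}\bigl(\phi(b+p)\psi(p)(x)\bigr)$, in agreement
with~\eqref{eq:product}. It is also injective: if $\Theta(a,\phi)=\id$, then
\eqref{eq:action} shows that $a=0$ and that each $\phi(p)$ is the identity on $D$,
hence on $S^1$.

\medskip
\noindent\emph{The image contains $G$.}
Let $g\in G$ and $a=\rot(g)$. For each $p\in P$, the element
$g_p=t_{a+p}^{-1}\,g\,t_p$ has rotation number zero, so we may put
$\phi(p)=\overline{g_p}$. Then~\eqref{eq:action} sends $t_p(x)$ to
$t_{a+p}g_p(x)=g(t_p(x))$. On $F$ the maps $t_a$ and $g$ agree, because
$t_a^{-1}g\in G_0$. Therefore $g=\Theta(a,\phi)$.

\medskip
\noindent\emph{The group $Q$.}
Let $Q=\{\Theta(a,\mathbf 1)\mid a\in P\}$, where $\mathbf 1$ is the constant
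function with value $\id$. Then $Q\cong P\cong G/G_0$, which proves (2).

For $h\in H_0$, let $\delta_h\colon P\to H_0$ take the value $h$ at $0$ and $\id$
elsewhere. Since $t_0=\id$, we have $\Theta(0,\delta_h)=h$. So, once $P$ is
identified with $Q$, the embedding $\Theta$ extends the inclusions of $H_0$ and
$Q$. The elements $(0,\delta_h)$ and $(a,\mathbf 1)$ generate $H_0\wr_rP$, so
$\Theta$ carries the restricted wreath product onto $\langle H_0,Q\rangle$. As the
image of $\Theta$ contains $G$, this proves (3), and $\Theta^{-1}$ restricts to the
required embedding $G\hookrightarrow H_0\wr Q$.
\end{proof}

\begin{rem}
Apart from the proof of (1c), the absence of free subgroups was used only to know
that any two elements of $G_0$ have a common fixed point. Every other conclusion of
Theorem~\ref{thm:structure}, as well as Lemma~\ref{lem:main} and the existence of
an invariant probability measure, therefore holds under this weaker assumption.
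\end{rem}

\begin{thebibliography}{99}

\bibitem{Bek93}
L.~A. Beklaryan, The structure of the quotient group of the group of
orientation-preserving homeomorphisms of $\R$ by the subgroup generated by the
union of the stabilizers, \emph{Dokl. Akad. Nauk} 331 (1993), 137--139; English
transl., \emph{Dokl. Math.} 48 (1994), 37--39.

\bibitem{Bek96}
L.~A. Beklaryan, On the classification of groups of orientation-preserving
homeomorphisms of $\R$. I. Invariant measures, \emph{Sb. Math.} 187 (1996),
335--364.

\bibitem{Bek04}
L.~A. Beklaryan, Groups of homeomorphisms of the line and the circle. Topological
characteristics and metric invariants, \emph{Russian Math. Surveys} 59 (2004),
599--660.

\bibitem{BKM}
C.~Bleak, M.~Kassabov and F.~Matucci, Structure theorems for groups of
homeomorphisms of the circle, \emph{Internat. J. Algebra Comput.} 21 (2011),
1007--1036. Numbering refers to arXiv:0910.0218.

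\bibitem{Ghys87}
\'E.~Ghys, Groupes d'hom\'eomorphismes du cercle et cohomologie born\'ee, in
\emph{The Lefschetz Centennial Conference, Part III}, Contemp. Math. 58, Amer.
Math. Soc., 1987, 81--106.

\bibitem{Ghys01}
\'E.~Ghys, Groups acting on the circle, \emph{Enseign. Math.} (2) 47 (2001),
329--407.

\bibitem{Glasner}
E.~Glasner, Short proofs of theorems of Malyutin and Margulis, \emph{Proc. Amer.
Math. Soc.} 145 (2017), 5463--5467.

\bibitem{Holder}
O.~H\"older, Die Axiome der Quantit\"at und die Lehre vom Mass, \emph{Ber. Verh.
S\"achs. Ges. Wiss. Leipzig, Math.-Phys. Cl.} 53 (1901), 1--64.

\bibitem{KK}
M.~Krasner and L.~Kaloujnine, Produit complet des groupes de permutations et
probl\`eme d'extension de groupes. III, \emph{Acta Sci. Math. (Szeged)} 14 (1951),
69--82.

\bibitem{Malyutin}
A.~V. Malyutin, Classification of the group actions on the real line and circle,
\emph{St. Petersburg Math. J.} 19 (2008), 279--296.

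\bibitem{Margulis}
G.~Margulis, Free subgroups of the homeomorphism group of the circle, \emph{C. R.
Acad. Sci. Paris S\'er. I Math.} 331 (2000), 669--674.

\bibitem{Navas}
A.~Navas, \emph{Groups of Circle Diffeomorphisms}, University of Chicago Press,
2011.

\bibitem{Solodov}
V.~V. Solodov, Homeomorphisms of the circle and a foliation, \emph{Math.
USSR-Izv.} 24 (1985), 553--566.

\end{thebibliography}

\end{document}
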